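\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs,enumitem}

\newcommand{\AC}{\mathsf{AC}}
\newcommand{\ACl}{\mathsf{AC}_{\mathrm{WO}}}
\newcommand{\ACu}{\mathsf{AC}^{\mathrm{WO}}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\BPI}{\mathsf{BPI}}
\newcommand{\KW}{\mathsf{KW}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\HS}{\mathsf{HS}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Vv}{\mathrm{V}}
\newcommand{\Pow}{\mathscr{P}}
\newcommand{\forces}{\Vdash}
\newcommand{\rest}{\mathord{\upharpoonright}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Fix}{Fix}
\newenvironment{parts}{\begin{enumerate}[label={\upshape(\alph*)}]}{\end{enumerate}}

\theoremstyle{plain}
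\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\usepackage{hyperref}

\begin{document}

\title{Do $\ACl$, $\ACu$ and $\BPI$ together imply $\AC$?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
There are two ways of restricting the Axiom of Choice by means of well-orderings: $\ACl$ provides choice functions for well-ordered families, and $\ACu$ provides them for families of well-orderable sets.
Howard and Rubin proved in 1995 that every Fraenkel--Mostowski model of both satisfies $\AC$, leaving open whether their conjunction implies $\AC$ in $\ZF$.
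We show that it does not.
In fact it is consistent with $\ZF$ that $\ACl$, $\ACu$, the Boolean Prime Ideal Theorem and the Kinna--Wagner Principle all hold, while the reals cannot be well-ordered.
\end{abstract}

\maketitle

\section{Introduction}

The \textbf{Axiom of Choice} $\AC$ says that every family of nonempty sets has a choice function.
Requiring the family to be well-ordered gives the \textbf{Axiom of Well-Ordered Choice}:
\begin{equation*}
\parbox[c]{0.78\textwidth}{For every ordinal $\eta$, every sequence $(X_\xi)_{\xi<\eta}$ of nonempty sets has a choice function.}\tag{$\ACl$}
\end{equation*}
Putting the requirement on the members instead gives the \textbf{Axiom of Choice from Well-Orderable Sets}:
\begin{equation*}
\parbox[c]{0.78\textwidth}{Every family of nonempty, well-orderable sets has a choice function.}\tag{$\ACu$}
\end{equation*}
Two other classical consequences of $\AC$ are the \textbf{Boolean Prime Ideal Theorem} and the \textbf{Kinna--Wagner Principle}:
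\begin{gather*}
\parbox[c]{0.78\textwidth}{Every nontrivial Boolean algebra has an ultrafilter.}\tag{$\BPI$}\\
\parbox[c]{0.78\textwidth}{Every set injects into the power set of an ordinal.}\tag{$\KW$}
\end{gather*}
These four statements are Forms 40, 60, 14 and 15 of~\cite{HR98}.

None of them implies $\AC$.
The last three hold together in the first Cohen model, where even countable choice fails (see~\cite{HL} and~\cite[Chapters 5 and 7]{J73}).
The first implies the Axiom of Dependent Choice $\DC$~\cite[Theorem 8.2]{J73}, and it holds in a model of Truss in which the reals are not well-orderable (see~\cite{Tr,Ch}).
The problem is whether the two sides can be combined without recovering $\AC$.
Howard and Rubin~\cite{HR95} proved that in a Fraenkel--Mostowski model they cannot: any such model of $\ACl+\ACu$ satisfies $\AC$.
By a theorem of Howard~\cite{Ho}, the same is then true of $\ACl+\BPI$.
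As far as we know, it has remained open whether either conjunction implies $\AC$ in $\ZF$.

We show that neither does.
All four principles hold in a single model of $\ZF$ in which the reals cannot be well-ordered (Theorem~\ref{th:main}), and no large cardinals are needed.

The strategy is the one by which Andretta and Notaro~\cite{AN} obtained a set of reals satisfying dependent choice but not countable choice.
They fix a set $A$ of Cohen reals and iterate symmetric extensions, each of which generically supplies the witnesses that the previous one lacks.
Every relation on $A$ in the last model appears at an earlier stage, so it gets its witness, while an amalgamation of conditions with their automorphic copies shows that all sequences from $A$ have small range.
For them ``small'' means scattered; for us it will mean bounded in a certain linear ordering of $A$.

In Section~\ref{sec:basic} we reduce $\ACu$, $\BPI$ and $\KW$ to statements about a single linear order, and review the earlier work.
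Section~\ref{sec:symmetric} isolates the property of forcings that yields $\ACl+\neg\AC$.
The iteration is carried out in Section~\ref{sec:main}.
In Section~\ref{sec:complementary} we show that it cannot be dispensed with, and list some principles that fail in the model.

\subsection*{Notation}
For unexplained terminology see~\cite{J03}.
By $X\precsim Y$ we mean that $X$ injects into $Y$.
Finite sets count as countable, and $\R$ stands for ${}^\omega2$.
A subset of a linear order $(A,\prec)$ is \textbf{bounded} if it has an upper bound, and a \textbf{tail} of $A$ is a set of the form $\{b\in A\mid a\prec b\}$.
A family of subsets of $A$ is \textbf{centered} if any finitely many of its members have a common point.
For $E,F\subseteq\Q$ we write $E<F$ if $i<j$ for all $i\in E$ and $j\in F$; this holds vacuously if one of the sets is empty.
We abbreviate $E<\{v\}$ as $E<v$, and $\{v\}<E$ as $v<E$.

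\section{Basic reductions}\label{sec:basic}

In this section we work in $\ZF$.
The following notion is a variant of Blass's \emph{small violations of choice}~\cite{Bl}, and part~\ref{red-a} of Proposition~\ref{prop:reduction} adapts the reduction of $\BPI$ to a single ultrafilter that is known in that setting.

\begin{definition}\label{def:exhaustive}
A nonempty linear order $(A,\prec)$ without maximum is \textbf{exhaustive} if for every set $Y$ there are an ordinal $\theta$ and a function $\Phi$ with domain $\theta\times A$ such that, for each $y\in Y$, the set
$\{a\in A\mid y\in\Phi[\theta\times\{a\}]\}$ contains a tail.
\end{definition}

\begin{proposition}\label{prop:reduction}
Let $(A,\prec)$ be exhaustive.
\begin{parts}
\item\label{red-a} If some ultrafilter on $A$ contains all tails, then $\BPI$ holds.
\item\label{red-b} If $\Pow(A)\precsim\eta\times\R$ for some ordinal $\eta$, then $\KW$ holds.
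\item\label{red-c} Suppose that $\ACl$ holds, that all well-orderable subsets of $A$ are countable, and that the family of all nonempty countable subsets of $\Pow(A)$ has a choice function.
Then $\ACu$ holds.
\end{parts}
\end{proposition}

\begin{proof}
\ref{red-a}
Let $U$ be the ultrafilter, let $B$ be a nontrivial Boolean algebra, and take $\theta,\Phi$ for $Y=B$.
For $a\in A$ let $B_a$ be the subalgebra generated by $B\cap\Phi[\theta\times\{a\}]$.
Fix a well-ordering of the Boolean terms in variables indexed by $\theta$.
Substituting $\Phi(\zeta,a)$ for the $\zeta$-th variable, we obtain a well-ordering of $B_a$, uniformly in $a$.
Go through $B_a$ in this order, keeping an element whenever it generates a proper filter together with those already kept.
This defines an ultrafilter $W_a$ of $B_a$, uniformly in $a$.
Let
\[
W=\{b\in B\mid\{a\in A\mid b\in W_a\}\in U\}.
\]
Any finitely many elements of $B$ lie in $B_a$ for all $a$ in some tail, and tails belong to $U$.
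Hence $W$ is an ultrafilter of $B$.

\smallskip
\ref{red-b}
Given $Y$, take $\theta,\Phi$ as in the definition.
For $y\in Y$ let $\zeta(y)$ be the least $\zeta$ such that $y\in\Phi[\{\zeta\}\times A]$, and let
\[
X(y)=\{a\in A\mid\Phi(\zeta(y),a)=y\}.
\]
These sets are nonempty, and if $y\ne y'$ and $\zeta(y)=\zeta(y')$ then $X(y)\cap X(y')=\emptyset$.
Thus $y\mapsto(\zeta(y),X(y))$ is injective, and $Y\precsim\theta\times\eta\times\R$.
The latter set injects into the power set of an ordinal.

\smallskip
\ref{red-c}
Let $\mathcal W$ be a family of nonempty well-orderable sets, and use the notation above with $Y=\bigcup\mathcal W$.
For $W\in\mathcal W$ let $\zeta_W=\min\{\zeta(y)\mid y\in W\}$ and
\[
K_W=\{X(y)\mid y\in W\text{ and }\zeta(y)=\zeta_W\}.
\]
This is a nonempty, well-orderable family of pairwise disjoint, nonempty subsets of $A$.
By $\ACl$ it is in bijection with a subset of $A$, which is well-orderable and hence countable.
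So the given choice function selects a member of $K_W$.
Assign to $W$ the constant value of $\Phi(\zeta_W,\cdot)$ on this member.
\end{proof}

\subsection{A partition lemma}
The only combinatorial fact we need is the following familiar form of the pigeonhole principle.
Call a set $Z\subseteq{}^m\Q$ \textbf{branching} if it is nonempty and for all $z\in Z$, $l<m$ and $v\in\Q$ there is $z'\in Z$ with $z'\rest l=z\rest l$ and $z'(l)>v$.

\begin{lemma}\label{lem:partition}
If a branching set is colored with finitely many colors, then it has a monochromatic branching subset.
\end{lemma}

\begin{proof}
We argue by induction on $m$, the case $m=0$ being trivial.
Let $Z\subseteq{}^{m+1}\Q$ be branching.
The set $D=\{z(0)\mid z\in Z\}$ is unbounded, and $Z_u=\{z\mid\langle u\rangle^\frown z\in Z\}$ is branching for each $u\in D$.
Color $Z_u$ in the induced way.
Let $k_u$ be the least color of a monochromatic branching subset of $Z_u$, and let $Z'_u$ be the union of all branching subsets of that color; it is branching.
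For some $k$ the set $D'=\{u\in D\mid k_u=k\}$ is unbounded, and then $\{\langle u\rangle^\frown z\mid u\in D',\ z\in Z'_u\}$ is as required.
\end{proof}

\subsection{Can $\ACl$ be added to $\ACu$ or to $\BPI$?}
Consider the implications
\begin{equation}\label{eq:question}
\ACl+\ACu\Rightarrow\AC,\qquad\qquad\ACl+\BPI\Rightarrow\AC.
\end{equation}
The first is true in all Fraenkel--Mostowski models by~\cite{HR95}.
So is the second, since $\BPI$ implies choice for families of finite sets, and in such models this implies $\ACu$~\cite{Ho}.
Therefore neither can be refuted by building a permutation model and applying a transfer theorem.

The closest consistency results we know give up one of the two hypotheses.
Pincus showed that $\DC+\neg\AC$ is consistent with the ordering principle~\cite{P1} and with $\BPI$~\cite{P2}, and Zapletal~\cite{Z2} has recently obtained $\DC+\BPI$ in a model without Vitali sets.
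On the other side, $\ACl+\neg\AC$ is shown in~\cite{OA} to be consistent with the Partition Principle.

Pincus obtains $\DC$ from a well-ordered tower of generic objects, each of which enumerates those below it.
A tower indexed by ordinals is of no use for~\eqref{eq:question}, since under $\ACl$ a well-ordered union of well-orderable sets is well-orderable.
We will borrow his generic enumerations, but arrange them along the rationals and let the symmetries move the levels, as in Mostowski's ordered model~\cite[\S4.5]{J73}.

\section{Symmetric extensions}\label{sec:symmetric}

The ground model $\Vv$ satisfies $\ZFC$.
As is customary, we argue as though it were countable and transitive, so that each condition belongs to a generic filter.
Forcing notions are preorders with a distinguished maximum $1$, and smaller conditions are stronger.
If $\mathcal Y$ is a set of names then $\mathcal Y^\bullet=\mathcal Y\times\{1\}$, and $(\dot x,\dot y)^\bullet$ is the corresponding name for an ordered pair.

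One group will serve for the whole paper: $\cG$ is the group of order automorphisms of $\Q$, and $\Fix(E)$ is the pointwise stabilizer of $E\subseteq\Q$.
Every increasing map between finite subsets of $\Q$ extends to an element of $\cG$.
If $\cG$ acts on a class, a \textbf{support} of an element $x$ is a \emph{finite} set $E\subseteq\Q$ such that $\pi x=x$ for all $\pi\in\Fix(E)$.
In this case $\pi[E]$ is a support of $\pi x$, and $\pi x$ depends only on $\pi\rest E$, hence only on the set $\pi[E]$.

A \textbf{$\cG$-forcing} is a forcing notion $\bP$ on which $\cG$ acts by automorphisms fixing $1$, in such a way that each condition has a support.
The action extends to names by $\pi\dot x=\{(\pi\dot y,\pi p)\mid(\dot y,p)\in\dot x\}$, and it preserves their rank as names.
The class $\HS$ consists of the names that hereditarily have a support.
A name is \textbf{invariant} if it is in $\HS$ and is fixed by all of $\cG$.

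\begin{theorem}[{\cite[Lemmas 14.37 and 15.51]{J03}}]\label{th:symmetric}
Let $\bP$ be a $\cG$-forcing.
\begin{parts}
\item If $p\forces\varphi(\dot x_1,\dots,\dot x_n)$ and $\pi\in\cG$, then $\pi p\forces\varphi(\pi\dot x_1,\dots,\pi\dot x_n)$.
\item If $G\subseteq\bP$ is generic, then the \textbf{symmetric extension} $\cN=\{\dot x_G\mid\dot x\in\HS\}$ is a transitive model of $\ZF$ lying between $\Vv$ and $\Vv[G]$.
\end{parts}
\end{theorem}

Since $\HS$ is closed under $\cG$, the first part also applies to formulas relativized to $\cN$.
It follows that a set defined in $\cN$ by a fixed formula from the values of invariant names has itself an invariant name.
Indeed, one takes all pairs $(\dot y,p)$ such that $\dot y\in\HS$ has rank below a sufficiently large bound and $p$ forces $\dot y$ to belong to the set.

Let $\dot\bS$ be an invariant name for a forcing notion ordered by $\subseteq$ or by $\supseteq$, whose maximum has an invariant name $\dot1\in\dom(\dot\bS)$.
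We use the two-step iteration in the form
\[
\bP*\dot\bS=\{(p,\dot s)\mid p\in\bP,\ \dot s\in\dom(\dot\bS),\ p\forces\dot s\in\dot\bS\},
\]
and identify $p$ with $(p,\dot1)$.
This is a $\cG$-forcing under $\pi(p,\dot s)=(\pi p,\pi\dot s)$, and the action extends that on $\bP$.
Its generic filters are the sets $G*H$ of all conditions $(p,\dot s)$ with $p\in G$ and $\dot s_G\in H$, where $G$ is generic over $\Vv$ and $H\subseteq\dot\bS_G$ is generic over $\Vv[G]$.
The filter $H$ has the invariant name
\begin{equation}\label{eq:H}
\{(\dot s,(p,\dot s))\mid(p,\dot s)\in\bP*\dot\bS\}.
\end{equation}

\subsection{An ordered Cohen model}\label{subsec:base}
Let $\bP_0$ be the set of finite partial functions $p$ on $\Q$ such that each value $p(i)$ is a pair $(s^p_i,t^p_i)$, where $s^p_i\in{}^{<\omega}2$ and $t^p_i$ is a finite sequence of rationals smaller than $i$.
A stronger condition has a larger domain and end-extends these sequences.
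Let $\cG$ act by $(\pi p)(\pi i)=(s^p_i,\pi\circ t^p_i)$.
Then $\bP_0$ is a countable $\cG$-forcing, and a finite set is a support of $p$ exactly when it contains $\dom(p)$ and all entries of the sequences $t^p_i$.
For $i\in\Q$ put
\begin{align*}
\dot a_i&=\{((\check n,\check\varepsilon)^\bullet,p)\mid i\in\dom(p)\text{ and }s^p_i(n)=\varepsilon\},\\
\dot f_i&=\{((\check n,\dot a_j)^\bullet,p)\mid i\in\dom(p)\text{ and }t^p_i(n)=j\}.
\end{align*}
We have $\pi\dot a_i=\dot a_{\pi i}$ and $\pi\dot f_i=\dot f_{\pi i}$, so the names
\[
\dot A=\{\dot a_i\mid i\in\Q\}^\bullet,\qquad
\{(\dot a_i,\dot a_j)^\bullet\mid i<j\}^\bullet,\qquad
\{(\dot a_i,\dot f_i)^\bullet\mid i\in\Q\}^\bullet
\]
are invariant.
By genericity the values $a_i$ of the $\dot a_i$ are distinct reals, and $\dot f_i$ names a map from $\omega$ onto $\{a_j\mid j<i\}$.
Thus the symmetric extension contains a set $A\subseteq\R$, a dense linear ordering $\prec$ of $A$ without endpoints, and a family $(f_a)_{a\in A}$ of surjections
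\[
f_a\colon\omega\to\{b\in A\mid b\prec a\}.
\]
From now on, boundedness and tails in $A$ refer to $\prec$.

\subsection{Twins}
The next property is modelled on the last step of a $\Delta$-system argument, where two isomorphic conditions with a common root are amalgamated.

\begin{definition}
A \textbf{cut} of a condition $p$ in a $\cG$-forcing is a pair $(E,F)$ such that $E<F$ and $E\cup F$ is a support of $p$.
If $\sigma,\tau\in\cG$ agree on $E$ and $\sigma[F]<\tau[F]$, then $\sigma p$ and $\tau p$ are \textbf{twins} of $p$ at $(E,F)$.
A $\cG$-forcing $\bP$ is \textbf{admissible} if
\begin{itemize}
\item $\bP_0$ is a complete suborder of $\bP$, and the two actions agree on $\bP_0$,
\item $\bP$ has the countable chain condition (ccc),
\item any two twins are compatible.
\end{itemize}
\end{definition}

\begin{remark}\label{rem:onepair}
For a given $p$ and a given cut $(E,F)$, it is enough to find \emph{one} compatible pair of twins.
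Indeed, if $(\sigma,\tau)$ and $(\sigma',\tau')$ are as in the definition, then some $\rho\in\cG$ maps the consecutive blocks $\sigma[E],\sigma[F],\tau[F]$ onto $\sigma'[E],\sigma'[F],\tau'[F]$.
So $\rho\sigma p=\sigma'p$ and $\rho\tau p=\tau'p$.
If $F=\emptyset$ the two twins are equal.
\end{remark}

\begin{lemma}\label{lem:base}
If $(E,F)$ is a cut of $p\in\bP_0$, $\pi\in\Fix(E)$ and $\pi[F]\cap F=\emptyset$, then $p\cup\pi p\in\bP_0$.
Hence $\bP_0$ is admissible.
\end{lemma}

\begin{proof}
Any $i\in\dom(p)\cap\dom(\pi p)$ lies in $E$.
The entries of $t^p_i$ are in $E\cup F$ and are smaller than $i$, so they lie in $E$ too.
Thus $(\pi p)(i)=p(i)$.
\end{proof}

Until the end of this section $\bP$ is admissible, $G\subseteq\bP$ is generic, and $\cN$ is the symmetric extension.

\begin{lemma}[Moving Lemma]\label{lem:moving}
Let $(E,F)$ be a cut of $p\in G$, and let $v\in\Q$.
\begin{parts}
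\item\label{mov-a} There is $\pi\in\Fix(E)$ such that $\pi p\in G$ and $v<\pi[F]$.
\item\label{mov-b} If $E<v$, there is $\pi\in\Fix(E)$ such that $\pi p\in G$ and $\pi[F]<v$.
\end{parts}
\end{lemma}

\begin{proof}
Let $q\le p$, and let $T\supseteq E\cup F\cup\{v\}$ be a support of $q$.
Put $T_1=\{t\in T\mid E<t\}$ and $T_0=T\setminus T_1$.
Then $(T_0,T_1)$ is a cut of $q$, with $E\subseteq T_0$ and $F\subseteq T_1$.
For~\ref{mov-a} take $\pi\in\Fix(T_0)$ with $T<\pi[T_1]$.
For~\ref{mov-b} note that $v\in T_1$, and take $\pi\in\Fix(T_0)$ with $\pi[T_1]<T_1$.
In both cases $\pi[F]$ is on the required side of $v$.
Moreover $q$ and $\pi q$ are twins, so they have a common extension, which lies below $q$ and below $\pi p$.
Thus the conditions extending some suitable $\pi p$ are dense below $p$.
\end{proof}

\begin{lemma}\label{lem:regressive}
Let $E_0$ be a support of both $\dot h,\dot x\in\HS$.
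If $\dot h_G$ is a function that maps $\dot x_G$ to $a_j$, then $j\le i$ for some $i\in E_0$.
\end{lemma}

\begin{proof}
Suppose that $E_0<j$.
Let $p\in G$ force that $\dot h$ is a function with $\dot h(\dot x)=\dot a_j$, and let $S\supseteq E_0\cup\{j\}$ be a support of $p$.
Put $E=\{i\in S\mid i<j\}$ and $F=S\setminus E$.
Lemma~\ref{lem:moving}\ref{mov-a} gives $\pi\in\Fix(E)$ with $\pi p\in G$ and $\pi j>j$.
As $\pi$ fixes $\dot h$ and $\dot x$, the function $\dot h_G$ also maps $\dot x_G$ to $a_{\pi j}\ne a_j$, which is absurd.
\end{proof}

\begin{lemma}\label{lem:evaluation}
For every set $\mathcal Y\subseteq\HS$ in $\Vv$ there are an ordinal $\theta$ and a function $\Phi\in\cN$ with domain $\theta\times A$ such that $\dot y_G\in\Phi[\theta\times\{a_v\}]$ whenever $\dot y\in\mathcal Y$ has a support $S<v$.
\end{lemma}

\begin{proof}
In $\Vv$, list as $(\dot y_\zeta,S_\zeta)_{\zeta<\lambda}$ all pairs consisting of a name in $\mathcal Y$ and one of its supports.
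The name
\[
\dot e_\zeta=\bigl\{(\{\dot a_i\mid i\in\pi[S_\zeta]\}^\bullet,\ \pi\dot y_\zeta)^\bullet\bigm|\pi\in\cG\bigr\}^\bullet
\]
is invariant.
Since $\pi\dot y_\zeta$ depends only on $\pi[S_\zeta]$, its value $e_\zeta$ is a function, and $e_\zeta(\{a_i\mid i\in S_\zeta\})=(\dot y_\zeta)_G$.
The sequence $(e_\zeta)_{\zeta<\lambda}$ has an invariant name too, so it belongs to $\cN$.
For $\zeta<\lambda$, finite $u\subseteq\omega$ and $a\in A$, let $\Phi((\zeta,u),a)$ be $e_\zeta(f_a[u])$ if this is defined, and $\emptyset$ otherwise.
If $S_\zeta<v$, then $\{a_i\mid i\in S_\zeta\}=f_{a_v}[u]$ for some $u$.
It remains to identify $\lambda\times[\omega]^{<\omega}$ with an ordinal $\theta$.
\end{proof}

Part~\ref{adm-b} below is proved by moving all witnesses into a single, slightly larger support.
This is the usual route to $\ACl$, studied under the name of \emph{cofinal orbits} in~\cite{Z1}.
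Part~\ref{adm-c} plays the role of~\cite[Theorem 4.7]{AN}.

\begin{proposition}\label{prop:admissible}
The following hold in $\cN$.
\begin{parts}
\item\label{adm-a} $(A,\prec)$ is exhaustive.
\item\label{adm-b} $\ACl$.
\item\label{adm-c} Every well-orderable subset of $A$ is bounded, and hence countable.
In particular $A$ is not well-orderable.
\item\label{adm-d} A countable union of bounded subsets of $A$ is bounded.
\end{parts}
\end{proposition}

\begin{proof}
\ref{adm-a}
Given $\dot Y\in\HS$, apply Lemma~\ref{lem:evaluation} to $\dom(\dot Y)$.

\smallskip
\ref{adm-b}
Let $(X_\xi)_{\xi<\eta}$ be a sequence of nonempty sets with name $\dot X\in\HS$.
Fix a support $E_0$ of $\dot X$ and a rational $v$ with $E_0<v$.
Let $\mathcal Y$ be the set of names in $\HS$ of smaller rank than $\dot X$.
It is closed under $\cG$, and contains a name for each element of each $X_\xi$.
Take $\theta,\Phi$ from Lemma~\ref{lem:evaluation}.

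Fix $\xi<\eta$.
There are $\dot y\in\mathcal Y$ and $p\in G$ such that $p\forces\dot y\in\dot X(\check\xi)$.
Let $S\supseteq E_0$ be a support of both $p$ and $\dot y$, and put $E=\{i\in S\mid i<v\}$ and $F=S\setminus E$.
By Lemma~\ref{lem:moving}\ref{mov-b} there is $\pi\in\Fix(E)$ with $\pi p\in G$ and $\pi[S]<v$.
Since $\pi\dot X=\dot X$, we get $(\pi\dot y)_G\in X_\xi$.
Since $\pi[S]$ is a support of $\pi\dot y$, we also get $(\pi\dot y)_G\in\Phi[\theta\times\{a_v\}]$.

So in $\cN$ we can assign to each $\xi$ the element $\Phi(\zeta,a_v)$, where $\zeta$ is least such that $\Phi(\zeta,a_v)\in X_\xi$.

\smallskip
\ref{adm-c}
Let $h\colon\eta\to A$ have a name in $\HS$ with support $E_0<v$.
By Lemma~\ref{lem:regressive}, applied to the names $\check\xi$ for $\xi<\eta$, all values of $h$ are below $a_v$.
So they are in the range of $f_{a_v}$.

\smallskip
\ref{adm-d}
Choose a bound for each of the sets by~\ref{adm-b}, and apply~\ref{adm-c} to the set of these bounds.
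\end{proof}

\section{The main result}\label{sec:main}

We can now refute both implications in~\eqref{eq:question}.

\begin{theorem}\label{th:main}
If $\ZF$ is consistent, then so is
\[
\ZF+\ACl+\ACu+\BPI+\KW+\text{``$\R$ cannot be well-ordered''}.
\]
\end{theorem}

\subsection{Outline of the proof}
By Proposition~\ref{prop:admissible}, any admissible forcing gives a model of $\ACl$ in which $A$ is exhaustive and not well-orderable.
By Proposition~\ref{prop:reduction}, three more objects are needed: a choice function for the nonempty countable subsets of $\Pow(A)$, an injection of $\Pow(A)$ into some $\eta\times\R$, and an ultrafilter on $A$ containing the tails.
Adding them creates new subsets of $A$.
So, following~\cite{AN}, we build a chain of symmetric extensions, each taking care of the subsets of $A$ in its predecessor.
Our chain has length $\omega_1$ rather than $\omega$.
Also, the group stays the same throughout, so that the partial witnesses can be glued together inside the last model.

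The work lies in preserving admissibility.
The first two objects are added with finite conditions (Lemma~\ref{lem:choice}).
For the ultrafilter we force with the positive sets of a family that is \emph{maximal} among those with an invariant name (Lemma~\ref{lem:ultra}).
Maximality implies that finitely many copies of any new condition cover an old one.
This produces a finite coloring of the copies of the old condition, and Lemma~\ref{lem:partition} then finds compatible twins of the new one.

\subsection{The successor steps}

\begin{lemma}\label{lem:choice}
Let $\bP$ be admissible.
Let $\dot C$ be an invariant name for a function $C$ whose values are forced to be nonempty and countable in the symmetric extension.
Let $\dot\bS$ be an invariant name for the set $\bS$ of finite partial functions $s$ on $\dom(C)$ with $s(x)\in C(x)$ for all $x\in\dom(s)$, ordered by $\supseteq$.
Then $\bP*\dot\bS$ is admissible.
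\end{lemma}

\begin{proof}
By the $\Delta$-system lemma $\bP$ forces that $\dot\bS$ is ccc, so $\bP*\dot\bS$ is ccc.

Let $(E,F)$ be a cut of $(p,\dot s)$ with $F\ne\emptyset$, and let $j=\min F$.
Take a generic $G\subseteq\bP$ containing $p$, with symmetric extension $\cN$.
The name
\[
\dot Z=\{((\dot a_{\pi j},\pi\dot s)^\bullet,\pi p)\mid\pi\in\Fix(E)\}
\]
is in $\HS$, with support $E$, so its value $Z\subseteq A\times\bS$ belongs to $\cN$.
Call a subset of $Z$ bounded if its projection to $A$ is bounded.
By Lemma~\ref{lem:moving}\ref{mov-a}, $Z$ itself is unbounded.

\begin{claim}
There is $(a,s)\in Z$ such that the set of $(a',s')\in Z$ with $s'$ compatible with $s$ is unbounded.
\end{claim}

\begin{proof}
Work in $\cN$.
By Proposition~\ref{prop:admissible}\ref{adm-d} there is $n$ such that the pairs $(a,s)\in Z$ with $|s|=n$ form an unbounded set.
For $r\in\bS$ let
\[
Z_r=\{(a,s)\in Z\mid|s|=n\text{ and }r\subseteq s\}.
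\]
Then $Z_\emptyset$ is unbounded, and $Z_r=\emptyset$ when $|r|>n$.
Fix $r$ of maximal size such that $Z_r$ is unbounded, and pick $(a,s)\in Z_r$.
If $(a',s')\in Z_r$ and $s'$ is incompatible with $s$, then $(a',s')\in Z_{r\cup\{(x,c)\}}$ for some $x\in\dom(s)\setminus\dom(r)$ and some $c\in C(x)$.
There are countably many such pairs $(x,c)$, and each gives a bounded set by the maximality of $|r|$.
By Proposition~\ref{prop:admissible}\ref{adm-d} the union of these sets is bounded, so the rest of $Z_r$ is unbounded.
\end{proof}

Take $(a,s)$ as in the claim, and $\sigma\in\Fix(E)$ such that $\sigma p\in G$ and $s=(\sigma\dot s)_G$.
There is then $\tau\in\Fix(E)$ such that $\tau p\in G$, $\sigma[F]<\tau j$, and $(\tau\dot s)_G$ is compatible with $s$.
Some condition in $G$ extends $\sigma p$ and $\tau p$ and forces this compatibility.
So $\sigma(p,\dot s)$ and $\tau(p,\dot s)$ are compatible twins at $(E,F)$, and Remark~\ref{rem:onepair} applies.
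\end{proof}

Maximal invariant filters go back to Halpern's proof of $\BPI$ in Mostowski's model~\cite{Ha}, where they turn out to be ultrafilters.
Ours need not be ultrafilters, and we force with the quotient.
The verification of the ccc is the one known for minimal dynamical systems of countable groups, cf.~\cite{BB}.

\begin{lemma}\label{lem:ultra}
Let $\bP$ be admissible, and let $\dot\cD$ be an invariant name that is forced to be a centered family of subsets of $\dot A$.
There is an invariant name $\dot\bS$ for a forcing notion such that:
\begin{parts}
\item\label{ult-a} if $G*H$ is generic for $\bP*\dot\bS$ and $\cN$ is the symmetric extension given by $G$, then $H$ is an ultrafilter of the algebra $\Pow(A)\cap\cN$, and $\dot\cD_G\subseteq H$;
\item\label{ult-b} $\bP*\dot\bS$ is admissible.
\end{parts}
\end{lemma}

\begin{proof}
Let $\mathcal X$ be the set of names in $\HS$ that are subsets of $\{\dot a_i\mid i\in\Q\}\times\bP$.
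For $\dot X\in\HS$ let
\[
\dot X^c=\{(\dot a_i,q)\mid q\forces\dot a_i\notin\dot X\}.
\]
Then $\pi(\dot X^c)=(\pi\dot X)^c$, so $\dot X^c\in\mathcal X$, and it names $A\setminus\dot X_G$.
In particular every subset of $A$ in $\cN$ has a name in $\mathcal X$.
Replacing $\dot\cD$ by $\{(\dot X,p)\in\mathcal X\times\bP\mid p\forces\dot X\in\dot\cD\}$, we may assume that $\dot\cD\subseteq\mathcal X\times\bP$.

In $\Vv$, consider the invariant names $\dot\cM$ such that $\dot\cD\subseteq\dot\cM\subseteq\mathcal X\times\bP$ and $1\forces$ ``$\dot\cM$ is centered''.
The union of a $\subseteq$-chain of such names is another one, because its value is the union of the chain of their values.
By Zorn's Lemma we can fix a maximal one, $\dot\cM$.
Write $\cM$ for its value.

Call $X\in\Pow(A)\cap\cN$ \emph{positive} if $\cM\cup\{X\}$ is centered.
Let $\dot\bS$ be an invariant name for the collection of positive sets ordered by $\subseteq$, with $\dot1=\dot A$.
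If $X$ is positive and $Y\in\Pow(A)\cap\cN$, then at least one of $X\cap Y$ and $X\setminus Y$ is positive, and the former is positive if $Y\in\cM$.
So a generic $H$ is an ultrafilter of $\Pow(A)\cap\cN$ containing $\cM$, which proves~\ref{ult-a}.

\begin{claim}\label{claim:cover}
For every $r\in\bP*\dot\bS$ there are $q\in\bP$ and $\pi_0,\dots,\pi_{n-1}\in\cG$ such that $\{\pi_kr\mid k<n\}$ is predense below $q$ in $\bP*\dot\bS$.
\end{claim}

\begin{proof}
Write $r=(p,\dot X)$.
As $p$ forces $\dot X$ to be positive, $(\dot X^c,p)\notin\dot\cM$.
By maximality, the invariant name
\[
\dot\cM\cup\{(\pi\dot X^c,\pi p)\mid\pi\in\cG\}
\]
is not forced to be centered.
So there are $\pi_0,\dots,\pi_{n-1}$, and a condition $q$ below every $\pi_kp$, such that
\[
q\forces\text{``}\dot\cM\cup\{\pi_k\dot X^c\mid k<n\}^\bullet\text{ is not centered''}.
\]
Let $G*H$ be any generic filter containing $q$.
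The ultrafilter $H$ contains $\cM$, so it cannot contain all the sets $A\setminus(\pi_k\dot X)_G$.
Hence $(\pi_k\dot X)_G\in H$ for some $k$.
Since $\pi_kp\in G$, this means that $\pi_kr\in G*H$.
\end{proof}

\begin{claim}
$\bP*\dot\bS$ is ccc.
\end{claim}

\begin{proof}
Let $(r_\xi)_{\xi<\omega_1}$ be conditions, and apply Claim~\ref{claim:cover} to each of them.
Since $\Q$ is countable, after passing to an uncountable subsequence we may assume that the $r_\xi$ have a common support $S$, and that the number $n$ and the maps $\pi_k\rest S$ do not depend on $\xi$.
So there are fixed $\pi_0,\dots,\pi_{n-1}$, and conditions $q_\xi\in\bP$, such that $\{\pi_kr_\xi\mid k<n\}$ is predense below $q_\xi$ for every $\xi$.

Some generic $G\subseteq\bP$ contains $q_\xi$ for infinitely many $\xi$.
Otherwise, as $\bP$ is ccc, a single $\beta<\omega_1$ would be forced to exceed every $\xi$ with $q_\xi$ in the generic filter, and $q_\beta$ forces the opposite.
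Extend such a $G$ to a generic $G*H$.
By the pigeonhole principle there are $\xi\ne\xi'$ and $k$ such that $\pi_kr_\xi$ and $\pi_kr_{\xi'}$ are both in $G*H$.
These conditions are compatible, and hence so are $r_\xi$ and $r_{\xi'}$.
\end{proof}

\begin{claim}
Twins in $\bP*\dot\bS$ are compatible.
\end{claim}

\begin{proof}
Let $(E,F)$ be a cut of $r$ with $F\ne\emptyset$, and take $q,\pi_0,\dots,\pi_{n-1}$ from Claim~\ref{claim:cover}.
Let $t_0<\dots<t_{m-1}$ enumerate a support of $q$ that contains $\pi_k[E\cup F]$ for all $k<n$.
Fix a generic $G*H$ containing $q$, and work in $\Vv[G*H]$.
Let
\[
Z=\{\langle\sigma t_0,\dots,\sigma t_{m-1}\rangle\mid\sigma\in\cG\text{ and }\sigma q\in G\},
\]
and for each $z\in Z$ fix some $\sigma_z\in\cG$ witnessing that $z\in Z$.

The set $Z$ is branching.
It is nonempty because $q\in G$.
Given $z\in Z$, $l<m$ and $v\in\Q$, apply Lemma~\ref{lem:moving}\ref{mov-a} in the admissible forcing $\bP$ to the condition $\sigma_zq$ and its cut
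\[
(\{z(0),\dots,z(l-1)\},\ \{z(l),\dots,z(m-1)\}).
\]
If $\pi$ is the resulting automorphism, then $z'=\pi\circ z$ is in $Z$, agrees with $z$ below $l$, and satisfies $z'(l)>v$.

For $z\in Z$ the set $\{\sigma_z\pi_kr\mid k<n\}$ is predense below $\sigma_zq\in G$.
So we can color $z$ with the least $k$ such that $\sigma_z\pi_kr\in G*H$.
By Lemma~\ref{lem:partition} there is a branching $Z'\subseteq Z$ of a single color $k$.
Let $l$ be such that $t_l=\pi_k(\min F)$, so that
\[
\pi_k[E]\subseteq\{t_0,\dots,t_{l-1}\}\quad\text{and}\quad\pi_k[F]\subseteq\{t_l,\dots,t_{m-1}\}.
\]
Pick $z\in Z'$, and then $z'\in Z'$ with $z'\rest l=z\rest l$ and $z'(l)>z(m-1)$.
The automorphisms $\sigma=\sigma_z\pi_k$ and $\tau=\sigma_{z'}\pi_k$ agree on $E$, and $\sigma[F]<\tau[F]$.
Thus $\sigma r$ and $\tau r$ are twins at $(E,F)$.
They both belong to $G*H$, so they are compatible, and Remark~\ref{rem:onepair} applies.
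\end{proof}

The last two claims establish~\ref{ult-b}.
\end{proof}

\subsection{The symmetric system}
Working in $\Vv$, we define a finite support iteration $(\bP_\alpha)_{\alpha\le\omega_1}$ of admissible forcings, beginning with the forcing $\bP_0$ of Section~\ref{subsec:base}.
Each $\bP_\alpha$ is regarded as a complete suborder of the later ones, and the actions of $\cG$ cohere.
Hence a $\bP_\alpha$-name in $\HS$ remains in $\HS$ at later stages, with the same supports.
Write $\cN_\alpha$ for the symmetric extension given by $\bP_\alpha$; these models increase with $\alpha$.

\begin{enumerate}[label={(\arabic*)}]
\item
Suppose $\alpha$ is even (this includes $0$ and the limit ordinals).
Define in $\cN_\alpha$ a function $C_\alpha$ by
\begin{align*}
C_\alpha(0,K)&=K&&\text{for nonempty countable }K\subseteq\Pow(A),\\
C_\alpha(n+1,X)&=\{0,1\}&&\text{for }n\in\omega\text{ and }X\subseteq A.
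\end{align*}
It is defined from $A$, so it has an invariant name.
Let $\bP_{\alpha+1}=\bP_\alpha*\dot\bS_\alpha$ be the admissible forcing given by Lemma~\ref{lem:choice}.
Let $\dot c_\alpha$ be an invariant $\bP_{\alpha+1}$-name for the union $c_\alpha$ of the generic filter on $\bS_\alpha$.

\item
Suppose $\alpha$ is odd, and that for odd $\beta<\alpha$ we have invariant $\bP_{\beta+1}$-names $\dot U_\beta$ for an increasing sequence of ultrafilters $U_\beta$ of the algebras $\Pow(A)\cap\cN_\beta$, each containing the tails.
The family consisting of the tails and of the members of these $U_\beta$ is forced to be centered, and it has an invariant $\bP_\alpha$-name $\dot\cD$.
Let $\bP_{\alpha+1}=\bP_\alpha*\dot\bS_\alpha$ be the admissible forcing given by Lemma~\ref{lem:ultra}, and let $\dot U_\alpha$ be the name~\eqref{eq:H} for the generic filter on $\bS_\alpha$.
By Lemma~\ref{lem:ultra}\ref{ult-a} the inductive assumption is maintained.

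\item
If $\delta\le\omega_1$ is a limit ordinal, let $\bP_\delta=\bigcup_{\alpha<\delta}\bP_\alpha$.
The limit of a finite support iteration whose earlier stages are ccc is ccc~\cite[Chapter 16]{J03}.
Every condition lies in some $\bP_\alpha$ with $\alpha<\delta$, together with all its twins, and these are compatible there.
So $\bP_\delta$ is admissible.
\end{enumerate}

\subsection{The model}
Let $\bP=\bP_{\omega_1}$, fix a generic $G\subseteq\bP$, and let $\cN=\cN_{\omega_1}$.
As $\bP$ is ccc, all our models have the same $\omega_1$.
The next lemma is the counterpart of~\cite[Lemma 4.9]{AN}.

\begin{lemma}\label{lem:capture}
Every $X\subseteq\omega\times A$ in $\cN$ belongs to $\cN_\alpha$ for some $\alpha<\omega_1$.
Hence the same is true of every subset of $A$ in $\cN$, and of every $\omega$-sequence of subsets of $A$ in $\cN$.
\end{lemma}

\begin{proof}
Let $\dot X\in\HS$ be a name for $X$, with support $E$.
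For each $(n,i)\in\omega\times\Q$ choose in $\Vv$ a maximal antichain of conditions deciding whether $(\check n,\dot a_i)^\bullet\in\dot X$.
There are countably many antichains and each is countable, so they are all contained in one $\bP_\alpha$ with $\alpha<\omega_1$.
Let
\[
\dot Y=\{((\check n,\dot a_i)^\bullet,q)\mid q\in\bP_\alpha\text{ and }q\forces_{\bP}(\check n,\dot a_i)^\bullet\in\dot X\}.
\]
This is a $\bP_\alpha$-name.
Since $\bP_\alpha$ is closed under $\cG$, Theorem~\ref{th:symmetric} shows that $E$ is a support of $\dot Y$, so $\dot Y\in\HS$.
Its value is contained in $X$ by definition, and contains $X$ because $G$ meets each of the antichains.
\end{proof}

\begin{proposition}\label{prop:objects}
In $\cN$ there are:
\begin{parts}
\item\label{obj-a} an ultrafilter on $A$ containing all tails,
\item\label{obj-b} an injection of $\Pow(A)$ into $\omega_1\times\R$,
\item\label{obj-c} a choice function for the family of nonempty countable subsets of $\Pow(A)$.
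\end{parts}
\end{proposition}

\begin{proof}
The sequences of names $\dot c_\alpha$ and $\dot U_\alpha$ belong to $\Vv$ and consist of invariant names.
So the sequences $(c_\alpha)_{\alpha\text{ even}}$ and $(U_\alpha)_{\alpha\text{ odd}}$ have invariant names, and belong to $\cN$.

\ref{obj-a}
By Lemma~\ref{lem:capture}, $\Pow(A)\cap\cN$ is the increasing union of the algebras $\Pow(A)\cap\cN_\alpha$ for odd $\alpha$.
The $U_\alpha$ form an increasing sequence of ultrafilters of these algebras, so their union is as required.

\smallskip
\ref{obj-b}
By genericity $c_\alpha$ has the same domain as $C_\alpha$.
For distinct $X,Y\in\Pow(A)\cap\cN_\alpha$, the conditions $s\in\bS_\alpha$ such that $s(n+1,X)\ne s(n+1,Y)$ for some $n$ are dense.
So the map
\[
\ell_\alpha(X)=\langle c_\alpha(n+1,X)\mid n\in\omega\rangle
\]
is an injection of $\Pow(A)\cap\cN_\alpha$ into $\R$.
Send $X\subseteq A$ to $(\alpha,\ell_\alpha(X))$, where $\alpha$ is the least even ordinal such that $(1,X)\in\dom(c_\alpha)$.
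Such an $\alpha$ exists by Lemma~\ref{lem:capture}.

\smallskip
\ref{obj-c}
Let $K\subseteq\Pow(A)$ be nonempty and countable in $\cN$.
By Lemma~\ref{lem:capture} an enumeration of $K$ lies in $\cN_\alpha$ for some even $\alpha$, and then $(0,K)\in\dom(c_\alpha)$.
Send $K$ to $c_\alpha(0,K)\in K$, where $\alpha$ is the least even ordinal for which this is defined.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
If $\ZF$ is consistent then so is $\ZFC$, and the construction above can be carried out over any model of $\ZFC$.
Since $\bP$ is admissible, Proposition~\ref{prop:admissible} applies to $\cN$.
Thus $\cN$ satisfies $\ACl$, the order $(A,\prec)$ is exhaustive, and the well-orderable subsets of $A$ are countable.
Moreover $A$ is not well-orderable, so neither is $\R\supseteq A$.
The three parts of Proposition~\ref{prop:objects} supply the remaining hypotheses of the three parts of Proposition~\ref{prop:reduction}.
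Therefore $\BPI$, $\KW$ and $\ACu$ hold in $\cN$.
\end{proof}

\begin{corollary}
If $\ZF$ is consistent, then neither implication in~\eqref{eq:question} is provable in $\ZF$, although both are true in every Fraenkel--Mostowski model.
\end{corollary}

\section{Some complementary results}\label{sec:complementary}

\subsection{The first stage is not enough}
The model $\cN_0$ already satisfies $\ACl$.
As it resembles the first Cohen model, one might expect it to satisfy the other three principles as well.
In fact it satisfies none of them, since each implies choice for families of pairs.

\begin{proposition}
In $\cN_0$ there is a family of two-element sets without a choice function.
\end{proposition}

\begin{proof}
Let $\Gamma=\{(b,a)\in A^2\mid b\prec a\}$.
Define $J\colon\Gamma\to\Gamma$ by $J(b,a)=(b,f_a(n))$, where $n$ is least such that $b\prec f_a(n)$.
The graph joining each $x$ to $J(x)$ has no cycles: on a cycle, both neighbors of the vertex with the largest second coordinate would be its image under $J$.
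So each connected component has exactly two proper colorings with colors $0,1$.
Choice for pairs would therefore give $\chi\colon\Gamma\to2$ in $\cN_0$ with $\chi(J(x))\ne\chi(x)$ for all $x$.

Suppose $\dot\chi\in\HS$ names such a map and has support $E_0$.
Fix rationals $j,i$ with $E_0<j<i$, and let $p\in\bP_0$ force that $\dot\chi$ is as described and that $\dot\chi(\dot a_j,\dot a_i)=\check\varepsilon$.
Extending $p$, we may assume that $S=\dom(p)$ is a support of $p$ containing $E_0\cup\{j,i\}$.
Let $E=\{u\in S\mid u\le j\}$ and $F=S\setminus E$, and choose $\pi\in\Fix(E)$ and $l\in\Q$ with $\pi[F]<l<F$.
By Lemma~\ref{lem:base}, $q=p\cup\pi p$ is a condition.
It forces that $(a_j,a_i)$ and $(a_j,a_{\pi i})$ both have color $\varepsilon$.

Let $i_0=i$, and let $i_{k+1}$ be the first entry of $t^p_{i_k}$ larger than $j$, as long as there is one.
This is a decreasing sequence in $F$, so it ends at some $i_m$.
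Extend $q$ in two ways.
In the first, append $\pi i$ to $t^q_{i_m}$.
In the second, append $l$ to $t^q_{i_m}$, and give the new coordinate $l$ the value $(\emptyset,\langle\pi i\rangle)$.
These conditions force, respectively, that $J^{m+1}$ and $J^{m+2}$ map $(a_j,a_i)$ to $(a_j,a_{\pi i})$.
One of the two exponents is odd, and the corresponding condition forces the two pairs to have different colors.
This is a contradiction.
\end{proof}

\subsection{What fails in the model}
Under $\KW$ every set can be linearly ordered.
So in Theorem~\ref{th:main} neither $\ACl$ nor $\ACu$ can be strengthened by putting linear orderings in place of well-orderings, as this would give $\AC$.

The \textbf{Partition Principle} says that $Y\precsim X$ whenever $X$ maps onto $Y$.
The next result shows that the four principles of Theorem~\ref{th:main} together imply neither this, nor that $X\times2\precsim X$ for all infinite $X$.

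\begin{proposition}
In $\cN$ the set $A$ maps onto $A\times2$, but $A\times2$ does not inject into $A$.
\end{proposition}

\begin{proof}
The map $a\mapsto(f_a(0),a(0))$ is onto $A\times2$.
Indeed, given $j$ and $\varepsilon$, any $p\in\bP_0$ can be extended by assigning $(\langle\varepsilon\rangle,\langle j\rangle)$ to a new coordinate $i>j$.

Suppose $h\colon A\times2\to A$ is an injection in $\cN$, and define $g$ on its range by $g(h(a,\varepsilon))=a$.
Let $E_0$ be a common support of names in $\HS$ for $g$ and $h$, and fix $i$ with $E_0<i$.
Suppose that $h(a_i,\varepsilon)=a_j$.
Lemma~\ref{lem:regressive} for $h$, with support $E_0\cup\{i\}$, gives $j\le i$.
The same lemma for $g$, with support $E_0\cup\{j\}$, gives $i\le j$.
So $h(a_i,0)=a_i=h(a_i,1)$, contrary to injectivity.
\end{proof}

Finally, by Proposition~\ref{prop:admissible}\ref{adm-c} neither of $A$ and $\omega_1$ injects into the other in $\cN$.
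Hence $\DC_{\omega_1}$, dependent choice for sequences of length $\omega_1$, fails there, as it implies that every set is comparable with $\omega_1$~\cite[Theorem 8.1]{J73}.
Our construction thus leaves two possible strengthenings undecided.

\begin{question}
Is $\ZF+\ACl+\ACu+\BPI+\DC_{\omega_1}+\neg\AC$ consistent?
\end{question}

\begin{question}
Do the Partition Principle and $\BPI$ together imply $\AC$ in $\ZF$?
\end{question}

\end{document}
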